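\documentclass[a4paper,english]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sum}{\mathsf{S}}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\eu}{\mathrm{e}}

\title{Sum indices of graphs with given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{sum index} of a graph over an abelian group $H$ is the least number of distinct sums $r_u+r_v$ along the edges $uv$, where the vertices receive distinct elements $r_v$ of $H$.
Alon, Benjamini, Zakharov and Zhukovskii determined the sum index of the random $d$-regular graph, minimized over all groups, up to a polylogarithmic factor.
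We find its order of magnitude for every $d\geq 3$.
We prove that every graph with $n$ vertices and maximum degree at most $d$ has sum index at most $Cn^{1-2/d}$ over the integers, and that with high probability the random $d$-regular graph has sum index at least $cn^{1-2/d}$ over every abelian group.
The constants $c,C>0$ are absolute, and $d$ may depend on $n$ arbitrarily.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $G$ be a graph and $H$ an abelian group.
Assign distinct elements $r_v\in H$, called \emph{ranks}, to the vertices of $G$, and call $r_u+r_v$ the \emph{rank sum} of the edge $uv$.
The smallest possible number of distinct rank sums is the \emph{sum index of $G$ over $H$}, written $\Sum_H(G)$, and we put $\Sum(G)=\min_H\Sum_H(G)$.
Sums along the edges of a graph go back to the work of Erd\H{o}s and Szemer\'edi~\cite{ES} on the sum-product problem.
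The parameter $\Sum_\Z$ was studied by Alon, Angel, Benjamini and Lubetzky~\cite{AABL}, and its name comes from~\cite{HHKRW}.

If $G$ has $n$ vertices, then the ranks $1,2,\dots,n$ show that $\Sum(G)\leq\Sum_\Z(G)<2n$.
For sparse graphs one can do much better, and the group matters.
A disjoint union of triangles has sum index $3$ over a large enough group $\Z_2^k$, but $\Theta(n^{1/3})$ over $\Z$ (see~\cite{AABL}).

We write $\Gnd$ for a uniformly random $d$-regular graph on $[n]=\{1,2,\dots,n\}$, where $d<n$ and $dn$ is even.
An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.
Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ} showed that $\Gnd$ has a large sum index over every group, and that it is nearly extremal in this respect.

\begin{thm}[Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ}] \label{known}
There are constants $c,C>0$ for which the following hold, where $d=d(n)\geq3$.
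\begin{enumerate}[(i)]
\item If $n$ is large and $d\leq\ln n/\ln\ln n$, then every graph $G$ with $n$ vertices and maximum degree $d$ satisfies $\Sum(G)\leq Cd^2(\ln n)^{2+4/d}\,n^{1-2/d}$.
\item If $d\leq\ln n/\ln\ln n$ or $d\geq\ln^2n$, then whp $\Sum(\Gnd)\geq cn^{1-2/d}$.
\end{enumerate}
\end{thm}

The two bounds differ by a power of $\ln n$, even for cubic graphs.
The first range in $(ii)$ extends to about $2\ln n/\ln\ln n$, but between the two ranges the lower bound of~\cite{ABZZ} is weaker; for $d=\lfloor\ln n\rfloor$ it has order $n\ln\ln n/\ln n$.
Moreover, $(i)$ allows a free choice of the group, so it gives no bound on $\Sum_\Z(G)$.
Thus the following problem remained.

\begin{prob} \label{prob}
Find the order of magnitude of $\Sum$ and of $\Sum_\Z$, both for $\Gnd$ and in the worst case over all graphs with $n$ vertices and maximum degree $d\geq3$.
\end{prob}

Our main results solve Problem~\ref{prob} for all $d$.

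\begin{thm} \label{upper}
There is an absolute constant $C$ such that, for every $d\geq3$, every graph $G$ with $n$ vertices and maximum degree at most $d$ satisfies
\[
\Sum_\Z(G)\leq Cn^{1-2/d}.
\]
\end{thm}

\begin{thm} \label{random}
There are absolute constants $c,C>0$ such that, for every $d=d(n)$ with $3\leq d<n$ and $dn$ even, whp
\[
cn^{1-2/d}\leq\Sum(\Gnd)\leq\Sum_\Z(\Gnd)\leq Cn^{1-2/d}.
\]
\end{thm}

Disjoint triangles show that Theorem~\ref{upper} is false for $d=2$.

The ranks in the proof of the upper bound resemble those of Kittipassorn and Sumalroj~\cite{KS}, who determined the threshold number of a disjoint union of $K_4$'s.
After a translation, a typical $K_4$ in their construction has the ranks
\[
x+y+z,\qquad x-y-z,\qquad -x+y-z,\qquad -x-y+z,
\]
where $x,y,z$ come from a set of $m$ reals that is linearly independent over $\mathbb{Q}$.
Two of the three terms cancel along each edge, so $2m$ rank sums serve $\Theta(m^3)$ vertices.
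We give each vertex of an arbitrary graph of maximum degree $d$ a rank with $d$ signed terms, two of which cancel along each edge.
Exact cancellation would leave too few ranks for a large connected graph.
We therefore let the lowest digits fail to cancel near separators, and we pay for this by setting low digits to zero there.

Several tools come from the study of universal graphs.
Covering each edge twice by $d$ simple subgraphs, with one coordinate for each subgraph, is the scheme of Alon and Capalbo~\cite{AC1,AC2}, on which Theorem~\ref{known}$(i)$ is also built.
Alon, Dodson, Jackson, McCarty, Nenadov and Southern~\cite{ADJMNS} combined this scheme with matroid partitions, separators and the Beck--Fiala theorem.
We use the last two at every scale, in the spirit of the separator hierarchies of~\cite{BCLR}.
The main conjecture of~\cite{ADJMNS} has recently been proved in~\cite{Univ}.
These universality theorems bound the number of edges of a host graph that need not have any additive structure, so they do not bound the sum index.
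Our lower bound refines the lattice argument of~\cite{ABZZ}.

Section~\ref{section-upper} contains the proof of Theorem~\ref{upper}, and Section~\ref{section-lower} that of Theorem~\ref{random}.
We close with an open problem in Section~\ref{section-conclusion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sum indices of graphs of maximum degree $d$} \label{section-upper}

Throughout this section, $G$ is a graph of maximum degree at most $d$ on a set $V$ of $n$ vertices, where $d\geq3$, and all implicit constants are absolute.
The proof of Theorem~\ref{upper} uses five lemmas.
Lemma~\ref{cover} decides which two terms cancel along each edge.
Lemma~\ref{levels} decides how many low digits vanish at each vertex.
Lemma~\ref{digits} chooses the remaining digits with the help of Lemma~\ref{BF}.
Lemma~\ref{prefix} is needed only to make the constant independent of $d$.

We first fix the parameters.
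Let $h$ be the power of $2$ with $32d\leq h<64d$, and put
\[
M=16h,\qquad \beta=2^{10},\qquad N=d^4\beta^M,\qquad Q=8^d,\qquad P=88dN.
\]
Then $N=2^{O(d)}$ and $PQ^2\leq N^2$.
In the lemmas we assume that $n\geq N^3$.
Hence there is an integer $J\geq1$ such that
\begin{equation} \label{defT}
T=\frac{n}{NQ^J}\quad\text{satisfies}\quad PQ\leq T<PQ^2.
\end{equation}

A \emph{slot assignment} $\tau$ consists of an injection $\tau_v$ from the set of neighbors of $v$ to $[d]$, for each vertex $v$.
If $d\geq5$, fix a partition of $[d]$ into \emph{batches} of sizes between $5$ and $9$.
If $d\leq4$, let $[d]$ be the only batch.

A term can cancel along all edges of a subgraph when that subgraph is bipartite.
Our first lemma provides bipartite subgraphs that also have small separators.
Its proof adapts the exchange argument for matroid partition~\cite{E}; the point is that the exchanges never create a cycle.

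\begin{lem} \label{cover}
For every slot assignment $\tau$, there are bipartite spanning subgraphs $F_1,\dots,F_d$ of $G$, each of treewidth at most $10$, such that every edge $uv$ lies in exactly two of them.
Moreover, each of the two indices is in the batch of $\tau_u(v)$ or in the batch of $\tau_v(u)$.
\end{lem}

\begin{proof}
Fix a batch $I$ of size $g$.
For an edge $uv$, let $\mu(uv)\in\{0,1,2\}$ count how many of $\tau_u(v)$ and $\tau_v(u)$ lie in $I$.
A \emph{cover} is a family $(F_i)_{i\in I}$ of bipartite spanning subgraphs of $G$ such that every edge $e$ lies in exactly $\mu(e)$ of them.
It is enough to find a cover whose members have treewidth at most $10$.

Since each $\tau_v$ is injective,
\begin{equation} \label{density}
\sum_{e\in E(G[U])}\mu(e)\leq g|U|\qquad\text{for all } U\subseteq V.
\end{equation}
So the edges with $\mu(e)>0$ form a $2g$-degenerate graph.
Its chromatic number is at most $2g+1\leq2^{g-1}$ if $g\geq5$, and at most $d+1\leq2^{g-1}$ if $g=d\in\{3,4\}$.
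Color it properly with the vectors of even weight in $\{0,1\}^I$.
The colors at the ends of each of its edges $e$ differ in at least two coordinates $i$, and we put $e$ into $F_i$ for $\mu(e)$ of these.
Thus a cover exists.

The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components.
Call a cover \emph{optimal} if the sum of the cycle ranks of its members is minimum.
A \emph{chain} in a cover is a sequence of edges $e_0,\dots,e_t$ with the following properties: $e_0$ lies on a cycle of some $F_{i_0}$, and for each $s\in[t]$ there is an index $i_s\in I$ such that $e_s\in E(F_{i_s})$ and the ends of $e_{s-1}$ lie in different components of $F_{i_s}-e_s$.
The chain is \emph{open} if the ends of $e_t$ lie in different components of $F_j$ for some $j\in I$.

\begin{claim}
No optimal cover has an open chain.
\end{claim}

\begin{proof}[Proof of Claim]
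Otherwise, choose an optimal cover and an open chain in it with $t$ as small as possible.
Move $e_t$ from $F_{i_t}$ to $F_j$.
It becomes a bridge of $F_j$, so the result is a cover.
If $t=0$, the sum of the cycle ranks decreases, which is impossible.

Let $t\geq1$.
By the choice of $t$, before the move the ends of each of $e_0,\dots,e_{t-1}$ were joined by a path in every $F_i$.
In particular, none of these edges equals $e_t$, and $e_t$ was a bridge of $F_{i_t}$.
So the move neither creates nor destroys a cycle, and the new cover is optimal.
Adding a bridge to $F_j$ creates no new path between two vertices that were already in the same component.
Hence $e_0,\dots,e_{t-1}$ is a chain in the new cover.
It is open, since the ends of $e_{t-1}$ lie in different components of $F_{i_t}-e_t$.
This contradicts the choice of $t$.
\end{proof}

Take an optimal cover, and let $D$ be the set of edges that occur in its chains.
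Every edge on a cycle of some $F_i$ is in $D$.
Let $e\in D$ and $i\in I$.
By the Claim, the ends of $e$ are joined by a path in $F_i$.
Each edge of this path either lies on a cycle of $F_i$ or is a bridge separating the ends of $e$, and in both cases it belongs to $D$.

Let $U$ be the vertex set of a component of $(V,D)$.
By the previous paragraph, the edges of $D$ in $F_i[U]$ form a connected graph on $U$ for every $i\in I$.
By~\eqref{density}, the cycle ranks of these $g$ graphs add up to at most $g|U|-g(|U|-1)=g\leq9$.
Every $2$-connected subgraph of $F_i$ is contained in such a graph for some $U$.
Therefore every block of $F_i$ becomes a forest after deleting at most $9$ vertices, and has treewidth at most $10$.
The treewidth of a graph is the maximum treewidth of its blocks, so we are done.
\end{proof}

Next we give each vertex $v$ a \emph{level} $\ell_v\in\{0,1,\dots,J\}$.
The \emph{weight} of $v$ is $w(v)=(Q/4)^{\ell_v}$, and $w(U)$ denotes the total weight of a set $U$.
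We write $F_{i,j}$ for the subgraph of $F_i$ induced by the vertices of level less than $j$, and we put $P_j=P(Q/2)^j$.

We use the following standard fact (see~\cite[Chapter~7]{PA}).
A graph of treewidth at most $10$ with nonnegative vertex weights has a set of at most $11$ vertices whose deletion leaves no component with more than half of the total weight.

\begin{lem} \label{levels}
Let $F_1,\dots,F_d$ be spanning subgraphs of $G$ of treewidth at most $10$.
The levels can be chosen so that
\begin{enumerate}[(i)]
\item $|\ell_u-\ell_v|\leq1$ for every edge $uv$ of $G$;
\item every component of $F_{i,j}$ has weight at most $P_j$, for all $i\in[d]$ and $j\in[J]$;
\item $w(V)\leq n+n/N$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with all levels equal to $0$.
While some $F_{i,j}$ has a component $U$ with $w(U)>P_j$, perform the following \emph{$(i,j)$-move}.
Choose $Z\subseteq U$ with $|Z|\leq11$ whose deletion splits $U$ into components of weight at most $w(U)/2$, and replace every level $\ell_v$ by
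\[
\max\{\ell_v,\ j-\operatorname{dist}_G(v,Z)\}.
\]
A move preserves $(i)$, keeps all levels at most $J$, and raises the levels in the nonempty set $Z$ to $j$.
So the process stops, and then $(ii)$ holds.
Since $Q/4\geq2d$, an $(i,j)$-move increases $w(V)$ by at most
\[
11\sum_{t\geq0}d^t(Q/4)^{j-t}\leq22(Q/4)^j.
\]

To count the moves, let
\[
\Phi_{i,j}=\sum_U\max\{0,\ w(U)-P_j/2\},
\]
where $U$ runs over the components of $F_{i,j}$.
Initially $\Phi_{i,j}\leq n$.
We view any move as first deleting from $F_{i,j}$ the vertices whose new level is at least $j$, and then updating the weights.
The deletions cannot increase $\Phi_{i,j}$, and the update increases it by at most the increase in $w(V)$.

In an $(i,j)$-move, deleting $Z$ decreases $\Phi_{i,j}$ by at least $P_j/2$.
Indeed, $U$ contributed $w(U)-P_j/2$.
Its pieces contribute $0$, at most $(w(U)-P_j)/2$, or at most $w(U)-P_j$, according as none, one, or at least two of them are heavier than $P_j/2$.

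Let $W$ be the final value of $w(V)$.
As $\Phi_{i,j}\geq0$, there are at most $2W/P_j$ moves of type $(i,j)$.
Hence
\[
W-n\leq\sum_{i=1}^d\sum_{j=1}^J\frac{2W}{P(Q/2)^j}\cdot22(Q/4)^j\leq\frac{44dW}{P}=\frac{W}{2N}.
\]
This gives $W\leq2n$, and then $W-n\leq n/N$.
\end{proof}

To choose the digits, we need the vector form of the Beck--Fiala theorem.
A proof of this form is given in~\cite[Lemma~4.1]{ADJMNS}.

\begin{lem}[Beck and Fiala~\cite{BF}] \label{BF}
If $\mathbf{x}_1,\dots,\mathbf{x}_t\in\mathbb{R}^m$ have $\ell_1$-norm at most $L$, then there are signs $\chi_1,\dots,\chi_t\in\{-1,1\}$ such that $\left\|\sum_s\chi_s\mathbf{x}_s\right\|_\infty\leq2L$.
\end{lem}

The next lemma says that digits which cancel along the $F_i$ can still distinguish the vertices almost completely.

\begin{lem} \label{digits}
Let $F_1,\dots,F_d$ be as in Lemma~\ref{cover}, let the levels be as in Lemma~\ref{levels}, and let $\pi$ be a map on $V$ that takes each value at most $8n/N$ times.
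Then there are \emph{digits} $a_{i,j}(v)\in\{\pm1,\pm3,\pm5,\pm7\}$, for $v\in V$, $i\in[d]$ and $\ell_v<j\leq J$, such that
\begin{enumerate}[(i)]
\item $a_{i,j}(u)+a_{i,j}(v)=0$ for every edge $uv$ of $F_{i,j}$;
\item for every $k$, any set of vertices of level $k$ that agree in $\pi$ and in all digits has size at most $11\cdot4^kT$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose the digits for $j=J,J-1,\dots,1$ in turn.
A \emph{$j$-class} is a maximal set of vertices of level at most $j$ that agree in $\pi$ and in all digits $a_{i,j'}$ with $j'>j$.
Let $W_j$ be the largest weight of a $j$-class.
All weights are at least $1$, so Lemma~\ref{levels}$(iii)$ gives
\[
W_J\leq 8n/N+n/N=9TQ^J.
\]

Fix a proper coloring $\sigma_i\colon V\to\{-1,1\}$ of each $F_i$.
At the start of step $j$, the $j$-classes partition the vertices of level less than $j$ into \emph{cells}.
Given $i\in[d]$, we halve all cells as follows.
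For each component $U$ of $F_{i,j}$, let $\mathbf{x}_U$ be the vector indexed by the cells whose entry at a cell $Y$ is $\sum_{v\in U\cap Y}\sigma_i(v)w(v)$.
Its $\ell_1$-norm is at most $w(U)\leq P_j$.
Take signs $\chi_U$ from Lemma~\ref{BF}, put $\varepsilon(v)=\chi_U\sigma_i(v)$ for $v\in U$, and split each cell according to $\varepsilon$.
Then $\varepsilon(u)+\varepsilon(v)=0$ for every edge $uv$ of $F_{i,j}$.
The weights of the two halves of a cell $Y$ differ by at most $2P_j$, so each is at most $w(Y)/2+P_j$.

For each $i$ in turn, we do this three times, always with the current cells.
If the resulting sign functions are $\varepsilon,\varepsilon',\varepsilon''$, we set $a_{i,j}=4\varepsilon+2\varepsilon'+\varepsilon''$.
This gives $(i)$.
After all $3d$ halvings the nonempty cells are the $(j-1)$-classes, and so $W_{j-1}\leq W_j/Q+2P_j$.
Equivalently,
\[
\frac{W_{j-1}}{Q^{j-1}}\leq\frac{W_j}{Q^j}+\frac{2PQ}{2^j}.
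\]
By~\eqref{defT}, we obtain $W_k/Q^k\leq9T+2PQ\leq11T$ for all $k$.
A vertex of level $k$ has weight $(Q/4)^k$, and $(ii)$ follows.
\end{proof}

There are $\binom d2$ possibilities for the pair of terms that cancel along an edge, and counting them separately would cost a factor of order $d^2$.
To avoid this, we add a short \emph{prefix} to each rank, so that on average the sum of the prefixes along an edge leaves only a bounded number of possibilities.

\begin{lem} \label{prefix}
There are a slot assignment $\tau$ and a map $\pi\colon V\to\Z^3$ such that
\begin{enumerate}[(i)]
\item $\pi$ takes each value at most $8n/N$ times;
\item the triple $(\pi_u+\pi_v,\tau_u(v),\tau_v(u))$ takes at most $72N$ values as $(u,v)$ runs over the pairs of adjacent vertices.
\end{enumerate}
\end{lem}

\begin{proof}
We define the three coordinates of $\pi_v=(x_v,y_v,z_v)$ one after another.
First choose $x_v\in[2d^2]$ greedily.
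At each vertex, avoid the at most $d(d-1)$ values given to vertices with which it has a common neighbor, and the at most $d^2$ values already used at least $n/d^2$ times.
Then each value is used at most $2n/d^2$ times, and for each $v$ the sums $x_u+x_v$ over the neighbors $u$ of $v$ are distinct.

We call $0,1,\dots,M-1$ \emph{positions}.
Since $M$ is a power of $2$, we may identify them with the elements of a vector space over $\mathbb{F}_2$.
Color $G$ properly with nonzero linear functionals on this space, and let $R_v$ be the set of positions where the functional of $v$ equals $1$.
Then $|R_u\setminus R_v|=M/4=4h$ whenever $u$ and $v$ are adjacent.

An \emph{offer of order $k$} is a pair $(i,\Psi)$, where $i\in[d]$ and $\Psi$ is a set of $k$ positions.
For each $s\in[4d^2]$, form a list $\Lambda_s$ consisting of $16^k$ uniformly random offers of order $k$ for every $k\in[h]$, with all choices independent.

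Each vertex $v$ now goes through its neighbors in a fixed order.
For a neighbor $u$, an offer $(i,\Psi)$ in $\Lambda_{x_u+x_v}$ is \emph{acceptable} if $\Psi\subseteq R_u\setminus R_v$ and $v$ has not yet used the slot $i$ or any position in $\Psi$.
The vertex $v$ takes the first acceptable offer of least order, and sets $\tau_v(u)=i$ and $\Psi_{vu}=\Psi$.
If there is no acceptable offer, or if taking it would make the sum of the orders taken by $v$ exceed $h$, then $v$ \emph{fails} and stops.

\begin{claim}
Each vertex fails with probability at most $2^{-22d}$.
\end{claim}

\begin{proof}[Proof of Claim]
The lists that $v$ consults for different neighbors are independent.
Condition on the first $a-1$ steps of $v$, and suppose that $v$ has not failed in them.
At step $a$ there are $d-a+1$ unused slots, and at least $3h$ unused positions in $R_u\setminus R_v$.
So an offer of order $k\leq h$ is acceptable with probability at least
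\[
\frac{d-a+1}{d}\left(\frac{2h}{M}\right)^k=\frac{d-a+1}{d}\,8^{-k}.
\]
Hence the probability that no offer of order at most $k$ is acceptable is at most
\[
\exp\left(-\frac{d-a+1}{d}\,2^k\right)\leq\frac{d}{d-a+1}\,2^{-k}.
\]
The right-hand side is also a valid bound for $k=0$.

Suppose that $v$ takes offers of orders $k_1,\dots,k_{a-1}$ and then fails.
We apply the bound with $k=k_b-1$ at each step $b<a$, and with $k=h-k_1-\dots-k_{a-1}$ at step $a$.
This outcome therefore has probability at most $(d^d/d!)\,2^{a-1-h}\leq(2\eu)^d2^{-h}$.
The sequence $k_1,\dots,k_{a-1}$ is determined by its partial sums, which form a subset of $[h]$ of size less than $d$.
So there are at most $(\eu h/d)^d$ such sequences.
As $32\leq h/d<64$, the probability of failure is at most $(128\eu^2\,2^{-32})^d\leq2^{-22d}$.
\end{proof}

Let $X$ consist of the failing vertices and their neighbors.
By the Claim, we can fix the lists so that $|X|\leq(d+1)2^{-22d}n\leq n/d^4$.
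For each failing vertex $v$, discard its choices, let $\tau_v$ be any injection, and let all the sets $\Psi_{vu}$ be empty.

Put $y_v=0$ for $v\in X$.
Distribute the other vertices with a given value of $x$ as evenly as possible among the values $y\in\{0,1,\dots,d^2-1\}$.
Then $(x_v,y_v)$ takes each value at most $2n/d^4+1+|X|\leq4n/d^4$ times.

For each vertex $v$ and position $p$, choose $\xi_{v,p}\in\{0,1,\dots,\beta-1\}$ uniformly and independently.
Put $z_{v,p}=\beta-1-\xi_{u,p}$ if $p\in\Psi_{vu}$ for some, necessarily unique, neighbor $u$, and $z_{v,p}=\xi_{v,p}$ otherwise.
Let $z_v=\sum_pz_{v,p}\beta^p$.
Each $z_v$ is uniform on $\{0,1,\dots,\beta^M-1\}$, and $z_u,z_v$ are independent when $\operatorname{dist}_G(u,v)\geq3$.
So the number of vertices with a given value of $\pi$ has mean at most $4n/N$ and variance at most $4(d^2+1)n/N$.
There are $2N$ possible values.
By Chebyshev's inequality, $(i)$ fails with probability at most $(d^2+1)N^2/(2n)<1$, and we fix an outcome in which it holds.

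It remains to prove $(ii)$.
If $u$ or $v$ fails, then $y_u+y_v=0$, so such pairs give at most $4d^2\cdot2\beta^M\cdot d^2=8N$ triples.

Suppose that neither fails.
If $p\in\Psi_{vu}$, then $p\in R_u$, so $p$ lies in none of the sets taken by $u$.
Thus $z_{u,p}+z_{v,p}=\beta-1$.
Allowing for a carry, the base-$\beta$ digit of $z_u+z_v$ in position $p$ is $\beta-1$ or $0$.
The same holds for $p\in\Psi_{uv}$.
Fix $x_u+x_v$ and $y_u+y_v$, which can be done in at most $8d^4$ ways.
The offers that $u$ and $v$ took for each other come from the same list $\Lambda_{x_u+x_v}$.
If the larger of their orders is $k$, then there are at most $(2\cdot16^k)^2$ choices for these two offers.
Each choice determines both slots and leaves at most $2\beta^M(2/\beta)^k$ values for $z_u+z_v$.
The number of triples of this kind is therefore at most
\[
8d^4\sum_{k\geq1}4\cdot256^k\cdot2\beta^M\left(\frac2\beta\right)^k=64N\sum_{k\geq1}2^{-k}=64N.\qedhere
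\]
\end{proof}

We can now assemble the ranks.

\begin{proof}[Proof of Theorem~\ref{upper}]
If $n<N^3$, then $\Sum_\Z(G)<2n\leq2N^{6/d}n^{1-2/d}$, and $N^{6/d}=O(1)$.
So assume that $n\geq N^3$.
It suffices to find suitable ranks in $\Z^6$, because there is a homomorphism $\Z^6\to\Z$ that is injective on any given finite set.

Take $\tau$ and $\pi$ from Lemma~\ref{prefix}, then $F_1,\dots,F_d$ from Lemma~\ref{cover}, the levels from Lemma~\ref{levels}, and the digits from Lemma~\ref{digits}.
Within each maximal set of vertices that agree in level, in $\pi$ and in all digits, number the vertices $1,2,\dots$, and let $t_v$ be the number of $v$.
Thus $t_v\leq11\cdot4^{\ell_v}T$.
Define
\[
g_{v,i}=\sum_{j=\ell_v+1}^Ja_{i,j}(v)\,8^{j-1},\qquad
g_v=\sum_{i=1}^d8^{(i-1)J}g_{v,i},\qquad
r_v=(\pi_v,\ell_v,t_v,g_v)\in\Z^6.
\]

These ranks are distinct.
Indeed, suppose that $r_u=r_v$.
Then $u$ and $v$ have the same level, and $0=(g_u-g_v)/2$ is a sum of distinct powers of $8$ with integer coefficients $(a_{i,j}(u)-a_{i,j}(v))/2\in[-7,7]$.
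All these coefficients must vanish.
So $u$ and $v$ have the same digits, and $t_u=t_v$ gives $u=v$.

We now count the rank sums.
The \emph{type} of an edge $uv$ consists of $\pi_u+\pi_v$ and the set of the two indices $i$ with $uv\in E(F_i)$.
By Lemmas~\ref{cover} and~\ref{prefix}$(ii)$, there are at most $72\binom{18}{2}N$ types.
Fix a type and an integer $k$ with $0\leq k\leq J$, and consider the edges $uv$ of this type with $\min\{\ell_u,\ell_v\}=k$.
By Lemma~\ref{levels}$(i)$, both levels are $k$ or $k+1$.
So $\ell_u+\ell_v$ takes at most $2$ values, and $t_u+t_v$ takes at most $55\cdot4^kT$ values.

\begin{claim}
On these edges, $g_u+g_v$ takes $O(8^{(d-2)J-k})$ values.
\end{claim}

\begin{proof}[Proof of Claim]
Put $b_i=g_{u,i}+g_{v,i}$.
Each $b_i$ is a multiple of $8^k$ with $|b_i|\leq2(8^J-1)$.
If $uv\in E(F_i)$, then the digits with $j\geq k+2$ cancel by Lemma~\ref{digits}$(i)$.
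In this case $|b_i|<2\cdot8^{k+1}$, so $b_i$ takes at most $31$ values.

The other $d-2$ indices form at most three intervals of $[d]$, and at least one since $d\geq3$.
For such an interval $\{i,\dots,i+m-1\}$, we assert that $\sum_{s=0}^{m-1}8^{sJ}b_{i+s}$ takes at most $4\cdot8^{mJ-k}$ values.
If $k=0$, this holds because the sum has absolute value less than $2\cdot8^{mJ}$.
If $k\geq1$, each $b_{i+s}$ takes at most $4\cdot8^{J-k}$ values, and $(4\cdot8^{J-k})^m\leq4\cdot8^{mJ-k}$.
Multiplying these bounds, we get at most $31^2\cdot4^3\cdot8^{(d-2)J-k}$ values of $g_u+g_v$.
\end{proof}

Summing over the types and over $k$, the number of rank sums is
\[
O\Big(N\sum_{k\geq0}4^kT\cdot8^{(d-2)J-k}\Big)=O\big(NT\,8^{(d-2)J}\big)=O\big(8^{-2J}n\big).
\]
By~\eqref{defT}, we have $8^{dJ}=n/(NT)>n/N^3$.
Hence $8^{-2J}<N^{6/d}n^{-2/d}=O(n^{-2/d})$, which completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

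\section{Sum indices of random regular graphs} \label{section-lower}

We prove the lower bound by counting the regular graphs of small sum index.
As in~\cite{ABZZ}, we replace the group by a lattice of relations, and we bound the number of generators of this lattice by halving an index repeatedly.
The difference is that our relations come from single edges rather than from cycles, which removes the dependence on the diameter.
Lemma~\ref{lattice} bounds the number of generators, and Lemma~\ref{count} turns this into a count of graphs.

Let $\mathbf{f}_1,\dots,\mathbf{f}_{n+k}$ be the standard basis of $\Z^{n+k}$.
The \emph{relation} of a pair $uv\subseteq[n]$ with color $i\in[k]$ is the vector $\mathbf{f}_u+\mathbf{f}_v-\mathbf{f}_{n+i}$.

\begin{lem} \label{lattice}
Let $G$ be a connected graph on $[n]$ whose edges have colors from $[k]$, where $1\leq k\leq n$.
The lattice $L$ generated by the relations of the edges is generated by at most $n+10\sqrt{kn}$ of them.
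\end{lem}

\begin{proof}
The relations of the edges of a spanning tree are linearly independent.
Extend them to a maximal linearly independent set of edge relations.
Let $B$ be the graph formed by the chosen edges, $A$ the matrix whose rows are their relations, and $L_0$ the lattice generated by these rows.
Then $L_0$ and $L$ have the same rank $\rho\leq n+k$.
Writing the rows of $A$ in a basis of $L$, we see that every $\rho\times\rho$ minor of $A$ is a multiple of the index $[L:L_0]$.
Some such minor is nonzero, so it is enough to bound the minors.

The first $n$ columns of $A$ form the incidence matrix of $B$.
Take a nonsingular square submatrix of this incidence matrix, and expand repeatedly along a row or column with a single nonzero entry.
What remains, if anything, has at least two ones in every row and column, and at most two in every row.
It is therefore the incidence matrix of a union of vertex-disjoint cycles, and each cycle contributes a factor of absolute value at most $2$ to the determinant.
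As $B$ is connected and has at most $n+k$ edges, there are at most $k+1$ cycles.
So every minor of the incidence matrix has absolute value at most $2^{k+1}$.

Let $m_i$ be the number of edges of $B$ with color $i$.
Expanding a minor of $A$ along those of the last $k$ columns that it contains, and using the AM--GM inequality, we obtain
\[
[L:L_0]\leq2^{k+1}\prod_{i=1}^k(m_i+1)\leq2^{k+1}\left(\frac{n+2k}{k}\right)^k\leq\left(\frac{12n}{k}\right)^k.
\]
Starting from $L_0$, add edge relations one at a time, each outside the lattice generated so far, until $L$ is reached.
Each addition divides the index by at least $2$.
Since $\log_2y\leq2\sqrt y$ for $y>0$, the total number of relations used is at most
\[
n+k+k\log_2\frac{12n}{k}=n+k\log_2\frac{24n}{k}\leq n+10\sqrt{kn}.\qedhere
\]
\end{proof}

Once the lattice is known, few pairs of vertices can be edges.

\begin{lem} \label{count}
Let $1\leq k\leq n$, $m=\lfloor n+10\sqrt{kn}\rfloor$ and $q\geq m$.
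There are at most $n^m(\eu kn/q)^q$ connected graphs $G$ on $[n]$ with $q$ edges and $\Sum(G)\leq k$.
\end{lem}

\begin{proof}
Let $G$ be such a graph, with distinct ranks $r_v$ in an abelian group $H$ and all rank sums among $s_1,\dots,s_k\in H$.
Give each edge $uv$ a color $i$ with $r_u+r_v=s_i$.
By Lemma~\ref{lattice}, the lattice $L$ is generated by the relations of a set of exactly $m$ edges.

Let $\Gamma$ be the graph of all pairs whose relation, for some color, belongs to $L$.
Then $G\subseteq\Gamma$, and $\Gamma$ is determined by the $m$ colored edges.
The homomorphism $\Z^{n+k}\to H$ given by $\mathbf{f}_v\mapsto r_v$ and $\mathbf{f}_{n+i}\mapsto s_i$ vanishes on $L$.
Hence $r_u+r_v\in\{s_1,\dots,s_k\}$ for every edge $uv$ of $\Gamma$.
As the ranks are distinct, $\Gamma$ has maximum degree at most $k$, and so at most $kn/2$ edges.

We can thus specify $G$ by choosing the $m$ colored edges and then $q-m$ further edges of $\Gamma$.
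The number of ways to do so is at most
\[
\frac{(kn^2/2)^m}{m!}\cdot\frac{(kn/2)^{q-m}}{(q-m)!}
=n^m\binom qm\frac{(kn/2)^q}{q!}
\leq n^m\frac{(kn)^q}{q!}
\leq n^m\left(\frac{\eu kn}{q}\right)^q.\qedhere
\]
\end{proof}

We also use two known facts, valid for $3\leq d\leq\ln^2n$ and collected in~\cite[Section~2.1]{ABZZ}.
First, $\Gnd$ is connected whp.
Second, by a theorem of McKay~\cite{McKay}, the number of $d$-regular graphs on $[n]$ is
\begin{equation} \label{McKay}
\frac{(dn)!}{(dn/2)!\,2^{dn/2}\,(d!)^n}\,\eu^{O(d^2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{random}]
The upper bound follows from Theorem~\ref{upper}.
For $d\geq\ln^2n$, the lower bound is contained in Theorem~\ref{known}$(ii)$.
So let $d<\ln^2n$, let $n$ be large, and put
\[
q=\frac{dn}{2},\qquad x=\frac{2\ln n}{d},\qquad k=\left\lfloor\frac{n^{1-2/d}}{400}\right\rfloor,\qquad m=\left\lfloor n+10\sqrt{kn}\right\rfloor.
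\]
Then $k\geq1$ and $k/n\leq\eu^{-x}/400$.
It follows that $m-n\leq\frac12\eu^{-x/2}n$, and in particular $m\leq3n/2\leq q$.
Since $n\ln n=xq$ and $x\eu^{-x/2}\leq1$, we have
\[
n^{m-n}\leq\exp\left(\tfrac12x\eu^{-x/2}q\right)\leq\eu^{q/2}.
\]

By Stirling's formula and $d!\leq d^d$, the quantity~\eqref{McKay} is at least $(n/(\eu d))^q\eu^{-O(d^2)}\geq(n/(3d))^q$.
Lemma~\ref{count} now shows that the probability that $\Gnd$ is connected and satisfies $\Sum(\Gnd)\leq k$ is at most
\[
n^m\left(\frac{2\eu k}{d}\right)^q\left(\frac{3d}{n}\right)^q
\leq n^{m-n}\left(\frac{6\eu}{400}\right)^q
\leq\left(\frac{6\eu^{3/2}}{400}\right)^q<10^{-q}.
\]
Therefore whp $\Sum(\Gnd)\geq k+1>n^{1-2/d}/400$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding Remarks} \label{section-conclusion}

For every $d\geq3$, a typical $d$-regular graph has the largest possible sum index up to an absolute constant factor, and no abelian group does better on it than the integers by more than such a factor.
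We have not tried to optimize the constants, and the one in Theorem~\ref{upper} is very large.
A natural next step is the following.

\begin{prob}
For fixed $d\geq3$, do $\Sum(\Gnd)/n^{1-2/d}$ and $\Sum_\Z(\Gnd)/n^{1-2/d}$ converge in probability? If so, are the two limits equal?
\end{prob}

\end{document}
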